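\documentclass[reprint,aps,pra,twocolumn]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Fragmentation of the self-bound vortex lattice in a rapidly rotating quantum droplet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the local density approximation (LDA), a two-dimensional Bose-Bose droplet rotating at the trap frequency forms a self-bound triangular vortex lattice for every ratio of the rotation frequency $\Omega$ to the binding energy $U$. We go beyond the LDA by treating the Lee-Huang-Yang energy as a nonlocal functional with all Landau levels included, to leading order in the dimensionless coupling $\lambda\ll1$. The lattice is found to have a finite range, set by the scale $U/\lambda$. For $\Omega\ll U/\lambda$ the LDA is accurate, and in the lowest Landau level its first correction is the constant $-\lambda\Omega/3$ per atom. For $\Omega\ge4.4\,U/\lambda$ we prove that the triangular lattice, at any density, has a higher energy than a collection of small vortex-free clusters. We obtain the threshold $\Omega\simeq4.49\,U/\lambda$ for the binding of these clusters in closed form, together with their size near it. For $\Omega\ge161\,U/\lambda$ we prove that a condensate of any shape gains energy by splitting. At weak coupling, fragmentation occurs at filling factors of order $1/\lambda$ and so preempts quantum melting.
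\end{abstract}
\maketitle

\section{Introduction}
When a harmonic trap rotates at its own frequency, the single-particle spectrum collapses into Landau levels \cite{Cooper,Fetter}. Bosons then form a vortex lattice at large filling factor \cite{Ho}, which melts into correlated liquids when fewer than about ten atoms per vortex remain \cite{CWG,Sinova}. A repulsive gas is difficult to hold in this limit, since nothing opposes its expansion. Quantum droplets need no confinement, because their mean-field attraction is balanced by the Lee-Huang-Yang (LHY) energy \cite{Petrov,PA}.

Gu and Cui \cite{GuCui} used this property to predict a self-bound triangular vortex lattice in a two-dimensional (2D) Bose-Bose droplet. They found it for all ratios of the rotation frequency $\Omega$ to the static binding energy per atom $U$, with a surface density that is a universal function of $\Omega/U$. Related lattices were obtained in Refs.~\cite{Yogurt,Nikolaou}. These works all take the LHY energy from the uniform nonrotating mixture through the local density approximation (LDA). Reference~\cite{GuCui} justified this for $\Omega\ll U$ and left the case $\Omega\gtrsim U$ open.

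Two neighboring lines of work do not settle this case. The zero-point energy of two-component vortex lattices has been computed within the lowest Landau level (LLL) \cite{Yoshino}, but this projection removes the modes responsible for the logarithm that binds a 2D droplet. The self-bound lattices recently predicted for molecules \cite{Gu26} rely instead on a momentum-dependent mean-field interaction.

Here we address the open case with the full Bogoliubov energy of the inhomogeneous rotating condensate. The LHY energy comes from spin modes with energies of order $U/\lambda$, where $\lambda\ll1$ is the dimensionless coupling, and it is this energy that must be compared with $\Omega$. Below it we confirm the predictions of Ref.~\cite{GuCui} and compute their first correction. Above it the zero-point energy depends strongly on the shape of the condensate, and we show by explicit bounds that the droplet breaks up.

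\section{Model}
We consider two species of mass $m$ with contact couplings $g_{ij}$, rotating at the trap frequency. With $\hbar=1$, $G=\sqrt{g_{11}g_{22}}$ and $\delta g=g_{12}+G$, the Hamiltonian is
\begin{align}
H=\int d\bm r\Big[&\sum_{i=1,2}\hat\phi_i^\dagger h\hat\phi_i+\delta g\,\hat n_1\hat n_2\nonumber\\
&+\tfrac12:\!(\sqrt{g_{11}}\,\hat n_1-\sqrt{g_{22}}\,\hat n_2)^2\!:\Big],\label{H}
\end{align}
where $h=-\nabla^2/2m+m\Omega^2r^2/2-\Omega L_z$. The uniform nonrotating mixture has energy density $an^2\ln[n/(en_0)]$, where $a=mG^2/8\pi$ and $n_0$ is the total density of a static droplet \cite{PA,GuCui}. We set $U=an_0$ as in Ref.~\cite{GuCui} and define
\begin{equation}
\lambda=\frac{mG}{4\pi},\quad w_0=\frac{Gn_0}{2\Omega}=\frac{U}{\lambda\Omega},\quad t=\ln w_0+\frac32+\gamma,\label{par}
\end{equation}
with $\gamma$ the Euler constant. We study the limit $\lambda\to0$ at fixed $w_0$ and $g_{11}/g_{22}$. Lengths are measured in units of $l_\Omega=1/\sqrt{m\Omega}$. We write $K=(h-\Omega)/2\Omega=\sum_{j\ge0}jP_j$, where $P_j$ projects on the $j$th Landau level and $P_j(\bm r,\bm r)=1/\pi$.

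In this limit $\lambda$ counts loops. After rescaling the fields by $\sqrt{G/2\Omega}$, the first and last terms of Eq.~(\ref{H}) are $\Omega/\lambda$ times a fixed functional. The $\delta g$ term is of the same order as the one-loop energy. At the classical minima both fields lie in the LLL and obey $\sqrt{g_{11}}\,n_1=\sqrt{g_{22}}\,n_2$. Their ratio is then meromorphic with constant modulus, hence constant. The minima are therefore labeled by one LLL wave function $\Psi$, with total density $n=|\Psi|^2$. They are all degenerate, and the one-loop energy selects among them.

Let $\psi=\sqrt{G/2\Omega}\,\Psi$ and $w=|\psi|^2$, so that
\begin{equation}
W\equiv\int w=2\pi\lambda N .
\end{equation}
At quadratic order, fluctuations along the condensate spinor are free and have no zero-point energy. The orthogonal component $\varphi$ has the Hamiltonian, in units of $2\Omega$,
\begin{equation}
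H_B=\int d\bm r\Big[\varphi^\dagger K\varphi+\tfrac12:\!(\psi^*\varphi+\psi\varphi^\dagger)^2\!:\Big].\label{HB}
\end{equation}
Let $E_B$ be its ground-state energy with a kinetic-energy cutoff $j\le\Lambda$.

To fix the $\delta g$ term we apply the same cutoff to the uniform nonrotating mixture. Its Bogoliubov energy density is
\begin{equation}
\int_0^\Lambda\!\frac{dk}{2\pi}\big[\sqrt{k^2+2kw}-k-w\big]\simeq\frac{w^2}{4\pi}\Big[\ln\frac{w}{2\Lambda}+\frac12\Big],\label{unif}
\end{equation}
and the total must equal $(w^2/4\pi)\ln[w/(ew_0)]$. Thus $E=N\Omega+2\Omega F$, with
\begin{equation}
F[\psi]=\lim_{\Lambda\to\infty}\Big[E_B+\frac{\ln2\Lambda+\gamma-t}{4\pi}\int w^2\Big].\label{F}
\end{equation}
The logarithm of $\Lambda$ cancels for every LLL state (Appendix~\ref{app:pair}). We express the energy per atom as
\begin{equation}
E/N=\Omega+\lambda\Omega\,\epsilon,\qquad \epsilon=4\pi F/W .
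\end{equation}
The theory of Ref.~\cite{GuCui} corresponds to $\epsilon_{\rm LDA}=W^{-1}\int w^2\ln[w/(ew_0)]$.

Equation~(\ref{F}) contains the single parameter $\lambda\Omega/U$. Our results for it fall into three regimes.

{\bf I. Lattice regime:} for $\Omega\ll U/\lambda$ the vortex lattice has $\epsilon\simeq\epsilon_{\rm LDA}-1/3$. Its geometry and density are those of the LDA.

{\bf II. Fragmentation regime:} for $\Omega\ge4.4\,U/\lambda$ the triangular lattice has $\epsilon>-1$ uniformly in its density, while vortex-free Gaussian clusters have $\inf\epsilon\le-1$. The triangular lattice is not the ground state.

{\bf III. Unbound regime:} for $\Omega\ge161\,U/\lambda$ every LLL condensate has a higher energy than sufficiently many diluted copies of itself. No other arrangement of vortices can restore the droplet.

Statement I is an asymptotic expansion. Statements II and III are inequalities for Eq.~(\ref{F}) and involve no further approximation.

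\section{Variational approach}
We need an upper bound on the energy of a cluster and a lower bound valid for any condensate.

For the cluster we take $\psi=\sqrt W u_0$ with $u_0=e^{-r^2/2}/\sqrt\pi$, so that $w=2ye^{-r^2}$ with $y=\lambda N$. Let $b$ annihilate a $\varphi$ particle in the orbital $u_0$. Since $Ku_0=0$, $H_B$ depends on $b$ only through $b+b^\dagger$, which is therefore conserved. The energy is an even quadratic function of this variable and is bounded below, so it is lowest at $b+b^\dagger=0$. Normal ordering leaves the constant $-\frac12\int wu_0^2=-y/2$.

For the remaining modes we use a squeezed vacuum with pair amplitude $\langle\varphi\varphi\rangle=-\chi$. Its one-body density matrix is $(\frac14+\chi\chi^\dagger)^{1/2}-\frac12\le\chi\chi^\dagger$. Let $B'$ be the two-particle function $\psi^2(\bm r_1)\delta(\bm r_1-\bm r_2)$ with $u_0$ projected out of each particle. The choice $\chi=(K_1+K_2)^{-1}B'$ gives
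\begin{equation}
E_B\le-\frac y2-\frac12\langle B'|\chi\rangle+\langle\chi|w(\bm r_1)|\chi\rangle .\label{trial}
\end{equation}
Both matrix elements are evaluated in Appendix~\ref{app:pair}, with the result
\begin{equation}
\epsilon_{\rm cl}\le-1+\Big(2\ln\frac43-t\Big)y+\kappa y^2,\qquad\kappa\simeq2.13 .\label{cluster}
\end{equation}
The bound holds for all $y$. It is an equality up to $O(y^3)$, because $\chi$ is the exact first-order pair amplitude.

For the lower bound we decouple the square in Eq.~(\ref{HB}) with a real auxiliary field and integrate out $\varphi$. Define the positive operators $C_j=\psi^*P_j\psi$, and let $\bar C_j$ have the complex conjugate kernels. The Gaussian integral gives
\begin{equation}
E_B=\int_0^\infty\frac{d\xi}{2\pi}\ln\det(1+S+iA)-\frac{(\Lambda+1)W}{2\pi},\label{det}
\end{equation}
where the last term comes from normal ordering, $\xi$ is the imaginary frequency, and
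\begin{equation}
S=\sum_j\frac{j\,(C_j+\bar C_j)}{j^2+\xi^2},\qquad A=\sum_j\frac{\xi\,(C_j-\bar C_j)}{j^2+\xi^2}.
\end{equation}
The operator $\tilde A=(1+S)^{-1/2}A(1+S)^{-1/2}$ is Hermitian with a purely imaginary kernel, so its eigenvalues come in opposite pairs. Therefore
\begin{align}
\ln\det(1+S+iA)={}&\ln\det(1+S)\nonumber\\
&+\tfrac12\Tr\ln(1+\tilde A^2).\label{split}
\end{align}

The first term has a local lower bound. Put $R=K/(K^2+\xi^2)$ for $j\le\Lambda$ and $R=0$ above. Then $S$ is the average of $2\psi^*R\psi$ and its conjugate, and concavity of $\ln\det$ gives $\ln\det(1+S)\ge\ln\det(1+2\psi^*R\psi)$. Let $T=1/R$, taken to be $+\infty$ where $R=0$. We use the Golden-Thompson inequality $\Tr e^{X+Y}\le\Tr e^Xe^Y$ for Hermitian $X$ and $Y$ \cite{Golden,Thompson}, with traces regulated on a large torus:
\begin{align}
\ln\det(1+2\psi^*R\psi)&=\int_0^\infty\!\frac{d\tau}{\tau}\Tr\big[e^{-\tau T}-e^{-\tau(T+2w)}\big]\nonumber\\
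&\ge\int_0^\infty\!\frac{d\tau}{\tau}\Tr\big[e^{-\tau T}(1-e^{-2\tau w})\big]\nonumber\\
&=\int\frac{d\bm r}{\pi}\sum_{j=1}^\Lambda\ln\Big(1+\frac{2jw}{j^2+\xi^2}\Big).
\end{align}
Integrating over $\xi$ and inserting the result in Eq.~(\ref{F}), we obtain
\begin{equation}
4\pi F\ge\int w\big[-2+(\ln2-t)w+\eta(w)\big]+4\pi F_A,\label{master}
\end{equation}
where
\begin{align}
\eta(w)&=\frac2w\sum_{j\ge1}\Big[\sqrt{j^2+2jw}-j-w+\frac{w^2}{2j}\Big],\\
F_A&=\int_0^\infty\frac{d\xi}{4\pi}\Tr\ln(1+\tilde A^2)\ge0 .\label{FA}
\end{align}

The function $\eta$ is easily controlled. One has $(\sqrt{1+2u}-1)/u=\int_0^2d\mu(s)/(1+su)$ with $d\mu=\pi^{-1}\sqrt{(2-s)/s}\,ds$, whose first moments are $1,\frac12,\frac12,\frac58$. Hence $\eta=2\sum_j(w/j)^2\int d\mu\,s^2/(1+sw/j)$. This is convex in $w$, and Jensen's inequality gives
\begin{equation}
\eta(w)\ge\frac{\zeta(2)w^2}{1+\frac{5\zeta(3)}{4\zeta(2)}w}\ge\frac{1.644\,w^2}{1+0.92\,w}.\label{eta}
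\end{equation}

The nonlocal term $F_A$ contains the zero-point energy of the LLL modes. To estimate it we introduce
\begin{equation}
\Delta=C_0-\bar C_0,\qquad S_0=\sum_{j\ge1}(C_j+\bar C_j)/j .
\end{equation}
Positivity of $C_j$ and $\bar C_j$ implies
\begin{equation}
S\le S_0,\qquad A\ge\Delta/\xi-\xi S_0 .\label{opineq}
\end{equation}

\section{Results and discussion}
{\it Lattice regime.} The integrand in Eq.~(\ref{unif}) increases with $k$, so its sum over $1\le j\le\Lambda$ exceeds its integral. Equation~(\ref{master}) then gives, for every LLL state and every $\Omega$,
\begin{equation}
\epsilon\ge\epsilon_{\rm LDA}-2 .\label{ldabound}
\end{equation}
For $w\gg1$ the gradient expansion of Appendix~\ref{app:grad} gives the actual difference,
\begin{equation}
4\pi(F-F_{\rm LDA})\simeq\int\Big[\frac{wv^2}{2}-w+\frac{|\nabla\sqrt w|^2}{6}\Big],\label{grad}
\end{equation}
where $\bm v=\nabla\arg\psi-\bm e_z\times\bm r$.

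In the LLL the Cauchy-Riemann equations give $wv^2=|\nabla\sqrt w|^2$, and $\langle\psi|K|\psi\rangle=0$ shows that each side integrates to $W$. This is a case of Carlen's identity \cite{Carlen}. Hence
\begin{equation}
E=E_{\rm LDA}-\tfrac13\lambda\Omega N+\cdots .\label{third}
\end{equation}
The correction depends on neither the density nor the vortex positions. By power counting, the next term is smaller than $UN$ by a factor $(\lambda\Omega/U)^{3/2}$, up to logarithms. For $\Omega\lesssim U$, where the condensate leaves the LLL, Eq.~(\ref{grad}) is smaller than the single-particle energy by a factor of order $\lambda$. The lattice and the universal surface density of Ref.~\cite{GuCui} thus hold throughout $\Omega\ll U/\lambda$.

In this regime the lattice lies below the clusters. Write $w=\bar w\varrho(\bm r)$, where $\varrho$ has cell average $\langle\varrho\rangle=1$. The triangular lattice has $\beta\equiv\langle\varrho^2\rangle=1.1596$ and $\langle\varrho^3\rangle=1.4230$ (Appendix~\ref{app:sums}). Minimizing over $\bar w$ and using Jensen's inequality,
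\begin{equation}
\frac{\epsilon_{\rm LDA}}{w_0}=-\beta e^{-\langle\varrho^2\ln\varrho\rangle/\beta}\le-\frac{\beta^2}{\langle\varrho^3\rangle}<-0.944 .
\end{equation}
For a Gaussian the same minimization gives $-\sqrt e/2$. By Eq.~(\ref{ldabound}), clusters of any size then have $\epsilon_{\rm cl}\ge-0.825w_0-2$, which is higher when $w_0$ is large.

{\it Fragmentation regime.} We now show that this order is reversed at faster rotation. For a lattice, the operators $C_j$ commute with lattice translations and decompose into Bloch sectors $\bm k$. In each sector $\Delta$ has rank at most two, with eigenvalues $\pm\bar wd_{\bm k}$. Let $\bar ws_{\bm k}$ be the expectation value of $S_0$ in the eigenvector with positive eigenvalue. Neither $d$ nor $s$ depends on $\bar w$.

We use this eigenvector as a trial vector. By Eq.~(\ref{opineq}), for $\xi<\xi_0=\sqrt{d/s}$ the largest eigenvalue of $\tilde A$ in the sector is at least
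\begin{equation}
\frac{\bar w(d/\xi-s\xi)}{1+\bar ws}=zu,\qquad z=\frac{\bar w\sqrt{ds}}{1+\bar ws},
\end{equation}
where $u=\xi_0/\xi-\xi/\xi_0$. Since $\xi_0|du/d\xi|=1+\xi_0^2/\xi^2\le u^2+3$,
\begin{align}
\int_0^{\xi_0}\frac{d\xi}{\pi}\ln(1+z^2u^2)&\ge\frac{\xi_0}{\pi}\int_0^\infty du\,\frac{\ln(1+z^2u^2)}{u^2+3}\nonumber\\
&=\frac{\xi_0}{\sqrt3}\ln(1+\sqrt3z)\nonumber\\
&\ge\frac{\bar wd}{1+\bar w\sigma}.
\end{align}
Here $\sigma=s+\frac12\sqrt{3ds}$, and we used $\ln(1+p)\ge p/(1+p/2)$ for $p\ge0$. The negative eigenvalues of $\tilde A$ contribute to Eq.~(\ref{FA}) as much as the positive ones. A unit cell has $W=\pi\bar w$, so
\begin{equation}
\frac{4\pi F_A}{W}\ge2\Big\langle\frac{d}{1+\bar w\sigma}\Big\rangle_{\bm k}\ge\frac{2\langle d^{3/2}\rangle_{\bm k}^2}{\langle d^2\rangle_{\bm k}+\bar w\langle d^2\sigma\rangle_{\bm k}}.
\end{equation}
The brackets are Brillouin-zone averages, and the last step is the Cauchy-Schwarz inequality.

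Only three averages are needed. Appendix~\ref{app:sums} gives
\begin{gather}
m_2\equiv\langle d^2\rangle_{\bm k}=0.42444,\qquad m_4\equiv\langle d^4\rangle_{\bm k}=0.22373,\nonumber\\
\langle d^2s\rangle_{\bm k}\le0.3214 .\label{moments}
\end{gather}
H\"older's inequality yields
\begin{align}
\langle d^{3/2}\rangle_{\bm k}^2&\ge m_2^{5/2}m_4^{-1/2}>0.5845\,m_2,\nonumber\\
\langle d^2\sqrt{ds}\rangle_{\bm k}&\le(m_2m_4)^{1/4}\langle d^2s\rangle_{\bm k}^{1/2}.
\end{align}
The second line implies $\langle d^2\sigma\rangle_{\bm k}\le1.40\,m_2<1.21\,\beta m_2$.

Finally we apply Jensen's inequality, with weight $w/W$, to the term $\eta$ in Eq.~(\ref{master}). With $x=\beta\bar w$, the triangular lattice obeys
\begin{equation}
\epsilon_\triangle\ge-2+\frac{1.169}{1+1.21x}+\frac{1.644\,x^2}{1+0.92x}+(\ln2-t)x .\label{latt}
\end{equation}
For $\Omega\ge4.4\,U/\lambda$, Eq.~(\ref{par}) gives $\ln2-t>0.097$. Clearing denominators,
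\begin{align}
&(1+1.21x)(1+0.92x)(\epsilon_\triangle+1)\nonumber\\
&\qquad\ge0.169-0.958x+0.737x^2+2.097x^3 .
\end{align}
The cubic is convex for $x\ge0$. Its minimum lies at $x\simeq0.29$ and exceeds $0.004$, so $\inf_{\bar w}\epsilon_\triangle>-1$.

Equation~(\ref{cluster}), on the other hand, gives $\inf_y\epsilon_{\rm cl}\le-1$ for every $t$. Clusters can be moved apart at no cost, because $H$ is invariant under magnetic translations. This proves statement II. Together with regime I, it shows that the two energies cross at a frequency of order $U/\lambda$, below $4.4\,U/\lambda$.

The mechanism is visible at small $x$. The zero-point energy of the LLL spin modes is linear in the density, so it provides no pressure, but it does depend on shape. It lowers the energy by $\lambda\Omega$ per atom in a Gaussian and by at most $0.831\lambda\Omega$ in the lattice. The LDA assigns zero interaction energy to both in the dilute limit and misses this difference.

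Equation~(\ref{cluster}) also gives the size of the clusters. The term linear in $y$ changes sign at
\begin{equation}
\Omega_{\rm cl}=\frac9{16}\,e^{3/2+\gamma}\,\frac U\lambda\simeq4.49\,\frac U\lambda .
\end{equation}
Just below this frequency $\epsilon_{\rm cl}$ has a minimum at
\begin{equation}
N_{\rm cl}\simeq\frac{\ln(\Omega_{\rm cl}/\Omega)}{2\kappa\lambda},\qquad\epsilon_{\rm cl}\simeq-1-\frac{\ln^2(\Omega_{\rm cl}/\Omega)}{4\kappa}.
\end{equation}
Since $4.4<4.49$, the lattice loses while the clusters still contain of order $1/\lambda$ atoms. They are bound by an effective two-body attraction and limited by a three-body repulsion. The gap of a Rabi-coupled mixture converts the LHY energy into such terms in a similar way \cite{Lavoine}, and the constant $\ln\frac43$ is familiar from virtual transverse excitations in waveguides \cite{Muryshev}.

{\it Unbound regime.} Keeping only $j=0$ in Eq.~(\ref{det}) gives the LLL zero-point energy
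\begin{equation}
F_0[\psi]=\tfrac14\Tr|\Delta|-W/2\pi .\label{F0}
\end{equation}
It is linear in the density and therefore unchanged by splitting. Appendix~\ref{app:any} shows that $4\pi F_A\ge\pi\Tr|\Delta|-3.68\int w^2$ for every LLL state. Equation~(\ref{master}) then gives
\begin{equation}
4\pi(F-F_0)\ge(\ln2-3.68-t)\int w^2 .\label{nogo}
\end{equation}
The right side is positive for $t\le-3$, and in particular for $\Omega\ge161\,U/\lambda$.

Now divide the atoms among $M$ distant copies of $\psi/\sqrt M$. In each copy, place the LLL modes in their ground state and the levels $j\ge1$ in a first-order squeezed state as in Eq.~(\ref{trial}). The cross terms have zero mean, and the upper levels together with the last term of Eq.~(\ref{F}) contribute $O(M^{-2})$. Thus
\begin{equation}
MF[\psi/\sqrt M]\le F_0[\psi]+O(1/M)<F[\psi]
\end{equation}
for large $M$, which proves statement III. The same argument holds per unit cell, so the optimal density of every periodic vortex array is zero on the scale $n_0$. The enhancement of the surface density above $n_0$ found in Ref.~\cite{GuCui} therefore does not persist at all $\Omega/U$.

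{\it Two-body check.} For $g_{11}=g_{22}$, let $a_s$ and $a_d$ be the 2D scattering lengths within and between species. Reference~\cite{PA} gives $1/\lambda=\ln(a_d/a_s)$ and a total density $n_0=e^{-2\gamma-3/2}/(\pi\lambda a_sa_d)$. Hence $t=\ln[2e^{-\gamma}/(m\Omega a_sa_d)]$.

The exact energy shift $2\Omega\delta$ of a trapped pair obeys $\psi_\Gamma(-\delta_{s,d})=\ln[2e^{-2\gamma}/(m\Omega a_{s,d}^2)]$, where $\psi_\Gamma$ is the digamma function \cite{Busch}. Expanding it gives $\delta_{s,d}=\pm\lambda-\lambda^2t+O(\lambda^3)$. The net two-body interaction $\delta_s+\delta_d$ changes sign at $t=0$, as does the second-order term of Eq.~(\ref{F}) found in Appendix~\ref{app:pair}. Moreover, a dimer has energy $-\lambda\Omega$ per atom. The value $\epsilon=-1$ is thus also reached by an exact two-body state, the rotating analog of the dimers in Ref.~\cite{Guijarro}.

{\it Range of validity.} The filling factor of the lattice is $\nu=\bar w/2\lambda$. Fragmentation occurs at $\nu\sim1/\lambda$, whereas the LDA would reach the melting value only at $\Omega\sim U/\lambda^2$. For the $^{39}$K parameters of Ref.~\cite{GuCui}, $\lambda=\sqrt{a_{11}a_{22}}/l_z\simeq0.056$ at $l_z=0.05\,\mu$m. Their example $\Omega/U\simeq3$ has $\lambda\Omega/U\simeq0.17$, well below the range of statement II. At this coupling $\bar w=1$ means $\nu\simeq9$, so fragmentation and melting compete. For $l_z=1\,\mu$m the same point has $\nu\simeq180$ and the two are well separated. The 2D description requires $\Omega$ to remain below the axial level spacing.

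Our results hold to leading order in $\lambda$, and the constants $4.4$ and $161$ are sufficient rather than sharp. We have not determined the exact crossing frequency or shown that Gaussians are the best fragments. The lattice may also remain metastable beyond the crossing.

\section{Conclusion}
We have studied the rapidly rotating Bose-Bose droplet without the LDA. The self-bound lattice survives through the wide window $U\lesssim\Omega\ll U/\lambda$, where its validity had been open, but it is not the ground state at arbitrarily fast rotation. At $\Omega\sim U/\lambda$ the spin fluctuations that bind the droplet are themselves quantized into Landau levels and favor small vortex-free clusters. At still higher frequencies no condensate with filling of order $1/\lambda$ is stable against splitting. In a weakly coupled mixture, any equilibrium route from the droplet to a quantum Hall liquid must therefore take these clusters into account. Their residual interactions, which lie beyond one loop, are a natural subject for further work.

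\appendix

\section{Pair wave function and Gaussian cluster}\label{app:pair}
The pairing term of $H_B$ creates the two-particle function $B=\psi^2(\bm r_1)\delta(\bm r_1-\bm r_2)$. Its center-of-mass factor $\psi^2$ lies in the center-of-mass LLL. The delta function is a sum over the relative $s$-wave states $M=0,1,\dots$, each with coefficient $(2\pi)^{-1/2}$. State $M$ has $M$ relative cyclotron quanta and $M$ relative guiding-center quanta.

The cyclotron quanta are shared binomially between the two particles. The component $B_{jk}$ in Landau levels $(j,k)$ therefore obeys
\begin{equation}
\|B_{jk}\|^2=\Tr C_j\bar C_k=2^{-j-k}\binom{j+k}{j}\int\frac{w^2}{2\pi}.\label{binom}
\end{equation}
The binomial weight concentrates at $j\simeq k$, so the cutoff $j,k\le\Lambda$ acts as $M\le2\Lambda$. The second-order energy is
\begin{equation}
-\frac12\sum_{j+k\ge1}\frac{\|B_{jk}\|^2}{j+k}=-\frac{\ln2\Lambda+\gamma+o(1)}{4\pi}\int w^2 .
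\end{equation}
Added to the last term of Eq.~(\ref{F}), it leaves $-t\int w^2/4\pi$.

For the Gaussian, $\int w^2=2\pi y^2$ and
\begin{equation}
B=y\,u_0(\bm r_1)u_0(\bm r_2)\sum_{M\ge0}L_M(p),\quad p=\tfrac12|\bm r_1-\bm r_2|^2,
\end{equation}
where $L_M$ are Laguerre polynomials. Let $\mathbb E$ denote the average with weight $u_0^2(\bm r_1)u_0^2(\bm r_2)$. Sharing both kinds of quanta binomially gives
\begin{equation}
\mathbb E\big[L_M(p)L_j(r_1^2)L_k(r_2^2)\big]=\delta_{M,j+k}\,2^{-M}\binom Mj .\label{LLL}
\end{equation}
Projecting out $u_0$ removes the term $M=0$ and a weight $2\cdot4^{-M}$ from each other term. Hence $\langle B'|\chi\rangle=y^2(\ln2\Lambda+\gamma-2\ln\frac43)$, which gives the linear term of Eq.~(\ref{cluster}).

For $\Lambda\to\infty$ we have $\chi=y\,u_0u_0\,(g-f_1-f_2)$, with
\begin{equation}
g=\sum_{M\ge1}\frac{L_M(p)}{M}=-\ln p-\gamma,\quad f_i=\sum_{M\ge1}\frac{L_M(r_i^2)}{2^MM}.
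\end{equation}
Put $\theta=2e^{-r_1^2}=\sum_j2^{-j}L_j(r_1^2)$ and
\begin{equation}
Z=\sum_{j,k\ge1}\binom{j+k}{j}\frac{4^{-j-k}}{jk}\simeq0.197 .
\end{equation}
At fixed $p$ the average of $\theta$ is $\frac43e^{-p/3}$, so $\mathbb E[\theta g^2]=\frac{\pi^2}{6}+\ln^2\frac43$. Equation~(\ref{LLL}) and $\int_0^\infty2e^{-2x}L_jL_k\,dx=2^{-j-k}\binom{j+k}{j}$ give
\begin{gather}
\mathbb E[\theta f_1^2]=\mathbb E[\theta gf_1]=Z,\qquad\mathbb E[\theta f_2^2]={\rm Li}_2(\tfrac14),\nonumber\\
\mathbb E[\theta gf_2]=\tfrac12Z+{\rm Li}_2(\tfrac14),\qquad\mathbb E[\theta f_1f_2]=0 .
\end{gather}
Since $\epsilon=2F/y$ and $w(\bm r_1)=y\theta$,
\begin{equation}
\kappa=2\Big[\frac{\pi^2}{6}+\ln^2\frac43-{\rm Li}_2(\tfrac14)-2Z\Big]\simeq2.13 .
\end{equation}

\section{Gradient expansion}\label{app:grad}
Absorbing the phase of $\psi$ into $\varphi$ turns $K$ into $(\bm p+\bm v)^2/4-1/2$. The interaction becomes $w:\!X^2\!:$, with $X=(\varphi+\varphi^\dagger)/\sqrt2$. We count $\bm v$ as one gradient and the constant $1/2$ as two, and write $k=p^2/4$ and $E_k=\sqrt{k^2+2kw}$.

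Terms odd in $\bm v$ vanish by time reversal. For uniform $\bm v$, the ground-state energy of a pair $(\bm p,-\bm p)$ depends only on its mean kinetic energy $k+v^2/4-1/2$. The shift $v^2/4-1/2$ therefore multiplies the depletion
\begin{equation}
\int_0^\infty\frac{dk}{2\pi}\Big(\frac{k+w}{E_k}-1\Big)=\frac{w}{2\pi}.
\end{equation}
This gives the first two terms of Eq.~(\ref{grad}).

The propagator of $X$ is $D=k/(\xi^2+E_k^2)$. A modulation $\delta w$ has second-order energy $-\int_{-\infty}^\infty\frac{d\xi}{2\pi}\Tr(\delta w\,D)^2$. Expanding in its wave vector, the coefficient of $|\nabla w|^2$ is
\begin{align}
&\frac1{4\pi}\int_0^\infty k\,dk\int_{-\infty}^\infty\frac{d\xi}{2\pi}\frac{(\xi^2-k^2)^2}{(\xi^2+E_k^2)^4}\nonumber\\
&\qquad=\frac{1}{128\pi w}\int_0^1du\,(1-2u^2+5u^4)=\frac1{96\pi w},
\end{align}
where $u=k/E_k$. This is the last term of Eq.~(\ref{grad}).

We estimate the remainder by power counting. Near a vortex $w\sim\bar wr^2$, and the expansion fails for $r\lesssim\bar w^{-1/4}$. This region contributes $O(\sqrt{\bar w})$ to $F$ per cell. So do phonons with wavelengths comparable to the lattice spacing, and the intermediate scales can add a logarithm. These terms are smaller than $F_{\rm LDA}\sim\bar w^2$ by $\bar w^{-3/2}$.

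\section{Lattice sums}\label{app:sums}
We set $\bar w=1$ and write $\tr$ for the trace per unit cell. The reciprocal vectors have $q\equiv Q^2/4=2\pi\ell/\sqrt3$, where $\ell=i^2+ij+j^2$ with integers $i,j$. The Fourier coefficients of the Abrikosov density are $\varrho_{\bm Q}=(-1)^{i+j+ij}e^{-q/2}$ \cite{MuellerHo}.

Let $\psi_{\bm b}$ be the magnetic translate of $\psi$ by $\bm b$. As $\bm b$ covers a unit cell, the Bloch momentum of $\psi^*\psi_{\bm b}$ covers the Brillouin zone. In that sector $C_0=|e_1\rangle\langle e_1|$ and $\bar C_0=|e_2\rangle\langle e_2|$, with $e_1=\psi^*\psi_{\bm b}$, $e_2=\psi\psi_{-\bm b}^*$, and the cell average as inner product. Both vectors have squared norm $I(\bm b)=\sum_{\bm Q}e^{-q}e^{i\bm Q\cdot\bm b}\le\beta$. Thus
\begin{equation}
d^2=I(\bm b)^2-|\langle\psi^{*2}\psi_{\bm b}\psi_{-\bm b}\rangle|^2 .
\end{equation}

The holomorphic factor of $\psi$ is the Weierstrass sigma function. Its addition formula gives, in complex coordinates and up to a phase, $\psi_{\bm b}\psi_{-\bm b}\propto\varrho(\bm b)\,\psi^2\,[\wp(r)-\wp(b)]$. The part orthogonal to $\psi^2$ therefore has squared norm $c\,\varrho(\bm b)^2$, with $c$ independent of $\bm b$, and
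\begin{equation}
I(2\bm b)=\beta^{-1}|\langle\psi^{*2}\psi_{\bm b}\psi_{-\bm b}\rangle|^2+c\,\varrho(\bm b)^2 .
\end{equation}
By Eq.~(\ref{binom}), the first term on the right averages over $\bm b$ to $1/2$. So $c=1/2\beta$, and
\begin{equation}
d^2=I(\bm b)^2-\beta I(2\bm b)+\tfrac12\varrho(\bm b)^2 .
\end{equation}
Multiplying the Fourier series gives Table~\ref{table}. The values of $\beta$ and $m_2$ are its $\ell=0$ entries, and $\langle\varrho^3\rangle$ and $m_4$ follow from Parseval's identity.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|r|r|r}
$\ell$ & vectors & $\varrho_{\bm Q}$ & $(\varrho^2)_{\bm Q}$ & $(d^2)_{\bm Q}$\\
\hline
0 & 1 & $1$ & $1.15960$ & $0.42444$\\
1 & 6 & $-0.16303$ & $-0.27032$ & $-0.08059$\\
3 & 6 & $-0.00433$ & $0.04407$ & $0.02349$\\
4 & 6 & $0.00071$ & $0.03082$ & $-0.01470$\\
7 & 12 & $0.00000$ & $0.00117$ & $0.00059$
\end{tabular}
\caption{Fourier coefficients for the triangular lattice. The omitted ones are below $2\times10^{-4}$ in magnitude and decay exponentially in $\ell$. They do not affect the digits quoted in Eq.~(\ref{moments}).}\label{table}
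\end{table}

Complex conjugation exchanges the two signs of the eigenvalues of $\Delta$ and leaves $S_0$ unchanged. Hence
\begin{equation}
\langle d^2s\rangle_{\bm k}=\tfrac12\tr\Delta^2S_0=\sum_{j\ge1}\frac1j\tr\Delta^2C_j .\label{d2s}
\end{equation}
With $\pi_j(q)=e^{-q}q^j/j!$ and $c_{\bm Q}=\varrho_{\bm Q}(\varrho^2)_{\bm Q}$, the three kinds of terms obey
\begin{align}
\tr C_0^2C_j&\le\beta\tr C_0C_j=\beta\sum_{\bm Q}\varrho_{\bm Q}^2\,\pi_j(q),\label{T1}\\
\tr\bar C_0^2C_j&=2^{-j-1}\sum_{\bm Q}c_{\bm Q}\,e^{-q/2}L_j(q/2),\label{T2}\\
\tr C_0\bar C_0C_j&=\frac12\sum_{\bm Q}c_{\bm Q}\,\pi_j(q/2).\label{T3}
\end{align}
Equation~(\ref{T1}) uses $\|C_0\|\le\beta$ and the fact that $e^{i\bm Q\cdot\bm r}$ excites level $j$ from the LLL with probability $\pi_j(q)$.

The other two traces equal $\langle B_{j0}|\varrho(\bm r_2)|B_{j0}\rangle$ and $\langle B_{j0}|\varrho(\bm r_1)|B_{00}\rangle$ per cell. Each plane wave factorizes into displacements of three independent variables. The center-of-mass guiding center gives $\frac12(\varrho^2)_{\bm Q}e^{q/4}$ in both cases. The relative guiding center gives $e^{-q/4}L_j(q/2)$ and $e^{-q/4}(q/2)^{j/2}/\sqrt{j!}$, respectively. The cyclotron motion, including the binomial amplitudes, gives $2^{-j}e^{-q/2}$ and $e^{-q/2}(q/2)^{j/2}/\sqrt{j!}$. The phase in Eq.~(\ref{T3}) is fixed by the sum rule $\sum_{j\ge0}\tr C_0\bar C_0C_j=\frac12\langle\varrho^3\rangle$.

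For the first shell, $q=3.6276$, the sums over $j\ge1$ are
\begin{gather}
\sum_j\frac{\pi_j(q)}{j}=0.3541,\qquad\sum_j\frac{\pi_j(q/2)}{j}=0.5093,\nonumber\\
\sum_j\frac{L_j(q/2)}{2^jj}=-0.5429 .
\end{gather}
The term $\bm Q=0$ enters only through Eq.~(\ref{T2}) and contributes $\frac12\beta\ln2$. The higher shells add about $3\times10^{-4}$ in total. Including them, Eq.~(\ref{d2s}) gives
\begin{equation}
\langle d^2s\rangle_{\bm k}\le0.0656+0.3902-0.1344=0.3214 .
\end{equation}

\section{Bound for an arbitrary condensate}\label{app:any}
Let $V=\int w^2/\pi$, and let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace and Hilbert-Schmidt norms. For a nonnegative function $R$ of $K$,
\begin{equation}
\|\psi^*R\psi\|_2^2=\Tr wRwR\le\Tr w^2R^2=V\sum_jR(j)^2 .
\end{equation}
Write $A=\Delta/\xi+A_>$. We use $\Tr C_0\bar C_0=V/2$ from Eq.~(\ref{binom}), and $\|X-Y\|_2^2\le\|X\|_2^2+\|Y\|_2^2$ for positive $X$ and $Y$. This gives
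\begin{gather}
\|\Delta\|_2^2\le V,\qquad\|S_0\|_2^2\le4\zeta(2)V,\nonumber\\
\|A_>\|_2^2\le2\zeta(4)\xi^2V .
\end{gather}

The function $f(u)=\frac12\ln(1+u^2)$ has $|f'(u)|\le|u|$ and $f''\ge-1/8$. The trace of the convex function $f(u)+u^2/16$ is convex. Hence, for Hermitian $X$ and $Y$,
\begin{equation}
\Tr f(X+Y)\ge\Tr f(X)-\|X\|_2\|Y\|_2-\tfrac1{16}\|Y\|_2^2 .
\end{equation}
We apply this to the two parts of $\tilde A$. The factors $(1+S)^{-1/2}$ cannot increase the norms. Since $S\le S_0$, replacing them by $J=(1+S_0)^{-1/2}$ cannot increase any singular value of $X$. Therefore
\begin{equation}
\Tr f(\tilde A)\ge\Tr f(J\Delta J/\xi)-\Big[\sqrt{2\zeta(4)}+\frac{\zeta(4)}8\xi^2\Big]V .
\end{equation}

We keep only $\xi<1/2$ in Eq.~(\ref{FA}). From $\int_0^\infty f(u/\xi)\,d\xi=\pi|u|/2$ and $f(u)\le u^2/2$,
\begin{equation}
\int_0^{1/2}d\xi\,\Tr f(J\Delta J/\xi)\ge\frac\pi2\|J\Delta J\|_1-V .
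\end{equation}
Finally, $0\le1-J\le S_0/2$ and the triangle inequality give $\|J\Delta J\|_1\ge\|\Delta\|_1-\|\Delta\|_2\|S_0\|_2$. Collecting the terms, $4\pi F_A\ge\pi\|\Delta\|_1-c_0\int w^2$, where
\begin{equation}
c_0=2\sqrt{\zeta(2)}+\frac2\pi\Big[1+\sqrt{\frac{\zeta(4)}2}+\frac{\zeta(4)}{192}\Big]<3.68 .
\end{equation}
This is the bound used in Eq.~(\ref{nogo}).

\end{document}
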